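\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{Non-separating cycles and nowhere-zero $4$-flows:\\ a conjecture disproved}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Does every cyclically $4$-edge connected cubic graph $G$ contain a cycle $C$ such that $G-E(C)$ is connected and $G/E(C)$ has a nowhere-zero $4$-flow? Hoffmann-Ostenhof, Zhang and Zhang conjectured that it does, and showed that this would imply the $5$-Cycle Double Cover Conjecture. We prove that the conjecture fails by a margin linear in the order of the graph. For every $t\geq 1$ we construct a snark $G$ on $978t$ vertices such that $G-E(C)$ has more than $t$ components whenever $G/E(C)$ has a nowhere-zero $4$-flow. These snarks have $5$-cycle double covers, but every member of every such cover separates them into linearly many components. The proofs do not use a computer.
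\end{abstract}

\section{Introduction and definitions}

Graphs are finite and may have parallel edges. A \textit{circuit} is a connected $2$-regular graph, and a \textit{cycle} is a graph, possibly empty, in which all degrees are even. We identify a cycle with its edge set and write $V(C)$ for the set of vertices incident with edges of $C$. A cycle $C$ of a connected graph $G$ is \textit{non-separating} if $G-E(C)$ is connected. A \textit{cycle double cover (CDC)} is a family of cycles which covers each edge exactly twice, and a \textit{$k$-CDC} is a CDC with $k$ members. A \textit{snark} is a cyclically $4$-edge connected cubic graph of girth at least $5$ which is not $3$-edge colorable.

The Cycle Double Cover Conjecture was proved by OpenAI \cite{OAI} in 2026. The proof gives an $8$-CDC of every bridgeless graph, see \cite{Oum}. Preissmann \cite{Pr} and Celmins \cite{Ce} conjectured that five cycles are enough. Their conjecture, the \textit{$5$-CDCC}, is listed in \cite{HS,Oum} among the main questions left by that proof. Conditions for the existence of a $5$-CDC in terms of flows are given in \cite{HO,HS,LHLZ}. Ulyanov \cite{U} recently proved that a dominating circuit of a cubic graph is always a member of a $5$-CDC.

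Our starting point is the following criterion of Hoffmann-Ostenhof, Zhang and Zhang.

\begin{thm}[{\cite[Theorem 3.1]{HZZ}}]\label{t:hzz}
If $C$ is a non-separating cycle of a $2$-edge connected graph $G$ and $G/E(C)$ has a nowhere-zero $4$-flow, then $C$ is a member of a $5$-CDC of $G$.
\end{thm}

Each hypothesis on $C$ can be met separately. The empty cycle is non-separating, and by Jaeger's $8$-flow theorem (see \cite{Z}) every bridgeless graph has a cycle whose contraction has a nowhere-zero $4$-flow. The paper \cite{HZZ} ends with the conjecture that the two hypotheses can be met simultaneously in the graphs to which the $5$-CDCC reduces.

\begin{con}[{\cite[Conjecture 5.2]{HZZ}}]\label{con:main}
In every cyclically $4$-edge connected cubic graph $G$ there is a non-separating cycle $C$ for which $G/E(C)$ has a nowhere-zero $4$-flow.
\end{con}

By Theorem \ref{t:hzz}, Conjecture \ref{con:main} would give the $5$-CDCC. Two limitations were observed in \cite{HZZ}. The statement is false for some cubic graphs with cyclic $3$-edge cuts, and a snark may have a particular maximal non-separating cycle whose contraction has no nowhere-zero $4$-flow. We construct snarks in which \textit{every} non-separating cycle fails. In fact the conjecture stays false if $o(|V(G)|)$ components are allowed instead of one.

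\begin{thm}\label{t:main}
For every integer $t\geq 1$ there is a snark $G$ with $978t$ vertices which has the following properties.\\
(1) If $C$ is a cycle of $G$ and $G/E(C)$ has a nowhere-zero $4$-flow, then $G-E(C)$ has at least $t+1$ components.\\
(2) $G$ has a $5$-CDC.
\end{thm}

The construction uses the Petersen graph with two adjacent vertices deleted. This piece is familiar from the dot product of Isaacs \cite{I}, and it also occurs in Putman's counterexample to the Petersen Coloring Conjecture \cite{Pu}. Replacing edges by larger pieces is the superposition method of Kochol \cite{K}. The new ingredient is Lemma \ref{l:chain}. It implies that a series of five such pieces can carry a non-zero flow only if the non-separating cycle passes through the series from one end to the other. This allows us to force the cycle through a prescribed set of vertices of an auxiliary graph. We then choose that set too large, by the counting argument known from toughness and hamiltonicity \cite{Ch}.

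Section \ref{s:pre} contains the lemmas. In Section \ref{s:main} we give the construction and prove Theorem \ref{t:main} (1). Section \ref{s:cdc} treats cycle double covers, including Theorem \ref{t:main} (2). In Section \ref{s:open} we say which questions of \cite{HZZ} are not settled here.

\section{Preliminaries and lemmas}\label{s:pre}

For $X\subseteq V(G)$ let $\delta(X)$ be the set of edges with exactly one end in $X$. Put $A=\mathbb Z_2\times\mathbb Z_2$. An \textit{$A$-flow} is a map $\varphi:E(G)\to A$ whose values sum to zero on $\delta(X)$ for every $X$, and $\mathbb Z_2$-flows are defined in the same way. The $\mathbb Z_2$-flows are the characteristic functions of the cycles. By a theorem of Tutte (see \cite{Z}), a graph has a nowhere-zero $4$-flow if and only if it has a nowhere-zero $A$-flow. In a cubic graph, a nowhere-zero $A$-flow is the same as a $3$-edge coloring.

We use two elementary facts about cubic graphs. A vertex of a cycle $C$ has degree one in $G-E(C)$. If a non-empty set $X$ of vertices of degree three induces a forest, then $|\delta(X)|\geq |X|+2$. The next lemma is standard.

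\begin{lemma}\label{l:lift}
Let $C$ be a cycle of a cubic graph $G$. If $G/E(C)$ has a nowhere-zero $4$-flow, then $G$ has an $A$-flow which is non-zero on every edge outside $C$.
\end{lemma}

\begin{proof}
Give the edges outside $C$ the values of a nowhere-zero $A$-flow of $G/E(C)$. For each circuit of $C$, choose a value on one edge and continue around the circuit by flow conservation. The process closes up, since conservation holds at the vertex obtained by contracting the circuit.
\end{proof}

\begin{definition}
A \textit{brick} is a copy of the graph $B$ which consists of the circuit
\[
x_1\,p_1\,y_1\,p_2\,x_2\,p_3\,y_2\,p_4\,x_1
\]
and the two chords $p_1p_3$ and $p_2p_4$. Its four vertices of degree two are its \textit{ports}. We call $x_1,x_2$ the \textit{left} ports and $y_1,y_2$ the \textit{right} ports. A brick \textit{of} a graph $G$ is an induced copy of $B$ whose vertices all have degree three in $G$. Thus exactly one edge leaves it at each port.
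\end{definition}

Add to $B$ a vertex $u$ adjacent to $x_1,x_2$, a vertex $v$ adjacent to $y_1,y_2$, and the edge $uv$. The result is the Petersen graph. Note also that $B$ arises from the complete graph on $p_1,p_2,p_3,p_4$ by subdividing once each edge except $p_1p_3$ and $p_2p_4$.

\begin{lemma}\label{l:brick}
Let $B$ be a brick of a graph $G$.\\
(1) Let $\varphi$ be an $A$-flow of $G$. If its values on the two edges leaving $B$ at the left ports have a non-zero sum, then $\varphi$ vanishes on some edge incident with $V(B)$.\\
(2) A cycle of $G$ which contains a vertex of $B$ contains at least two ports of $B$.\\
(3) If a non-empty set $Z\subseteq V(B)$ contains exactly $k\leq 2$ ports, then more than $k$ edges of $B$ join $Z$ to $V(B)-Z$.
\end{lemma}

\begin{proof}
{\bf (1)} Let $\gamma\neq 0$ be the sum. The two edges leaving at the right ports also have sum $\gamma$. If $\varphi$ did not vanish on any edge incident with $V(B)$, then giving $uv$ the value $\gamma$ would produce a nowhere-zero $A$-flow of the Petersen graph. This is impossible.

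{\bf (2)} The cycle contains a circuit of $B$ or a path of $B$ between two distinct ports. Every circuit of the complete graph on $p_1,\dots,p_4$ has at least two edges outside the matching $\{p_1p_3,p_2p_4\}$. Hence every circuit of $B$ contains at least two ports.

{\bf (3)} An edge cut of $B$ which separates two of the vertices $p_i$ has at least three edges. Any other edge cut has a side consisting of ports only, and it has two edges for each of these ports. So every edge cut of $B$ has at least two edges, with equality only if one side is a single port. This proves the claim for $k\leq 1$. For $k=2$ both sides contain two ports, so the cut has at least three edges.
\end{proof}

\begin{definition}
A \textit{chain} consists of five disjoint bricks $B_1,\dots,B_5$ and, for $1\leq i\leq 4$, a set $L_i$ of two independent edges joining the right ports of $B_i$ to the left ports of $B_{i+1}$. The left ports of $B_1$ form one \textit{end} of the chain and the right ports of $B_5$ form the other.

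When a chain is an induced subgraph of a cubic graph, we let $L_0$ and $L_5$ be the pairs of edges which leave it at these two ends. The sets $L_0,\dots,L_5$ are its \textit{links}.
\end{definition}

Since $\delta(V(B_i))=L_{i-1}\cup L_i$, an $A$-flow has the same sum on all six links. For the same reason, the number of edges of a cycle in a link has the same parity for all six links.

\begin{lemma}\label{l:chain}
Let $R$ be a chain which is an induced subgraph of a cubic graph $G$. Suppose that a cycle $C$ contains a vertex of each brick of $R$ and has an even number of edges in each link. Then some component of $G-E(C)$ has all its vertices in $R$.
\end{lemma}

\begin{proof}
Call a port \textit{used} if it belongs to $R$ and to $V(C)$. By Lemma \ref{l:brick} (2) there are at least ten used ports. Each of them is incident with exactly one link. Call a link \textit{heavy} if it is incident with at least two used ports. A link is incident with at most four ports of $R$. If at most one link were heavy, there would be at most $4+5=9$ used ports. Hence there are two heavy links $L_i$ and $L_j$, where $i<j$.

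Consider one of these two links. Suppose that one of its edges joins two used ports. If this edge is not in $C$, then it forms a component of $G-E(C)$ and we are done. If it is in $C$, then by parity both edges of the link are in $C$, and so both are incident with used ports. If no edge of the link joins two used ports, then again both edges are incident with used ports, because the link is heavy. We may therefore assume that
\[
\text{every edge of } L_i\cup L_j \text{ is incident with a used port.} \tag{$*$}
\]

Let $Y=V(B_{i+1})\cup\dots\cup V(B_j)$, so that $\delta(Y)=L_i\cup L_j$. Choose a vertex $p\in Y$ which is not a port, and let $P$ be any path of $G-E(C)$ starting at $p$. No inner vertex of $P$ lies in $V(C)$, since the vertices of $C$ have degree one in $G-E(C)$.

Suppose that $P$ leaves $Y$, for the first time along an edge $ab$ with $a\in Y$. Then $a$ is a port, so $a\neq p$, and $a$ is an inner vertex of $P$. Thus $a$ is not used. By $(*)$ the vertex $b$ is a used port. So $b$ lies in $R$, and $P$ ends at $b$.

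It follows that every such path $P$ stays in $R$. Hence so does the component of $G-E(C)$ containing $p$.
\end{proof}

The last lemma of this section is needed only to check cyclic connectivity. Call a loopless graph with all degrees in $\{3,4\}$ \textit{tight} if every edge cut with at most three edges has a side consisting of a single vertex. A tight graph has no edge cut with fewer than three edges, and a tight cubic graph is cyclically $4$-edge connected.

\begin{lemma}\label{l:tight}
Let $H$ be tight. Obtain $H'$ from $H$ by replacing a vertex of degree four with a brick $B$, attaching one of its four edges to each port. Then $H'$ is tight.
\end{lemma}

\begin{proof}
Let $\delta(X)$ be an edge cut of $H'$ with at most three edges. If $B$ lies on one side, then this is also an edge cut of $H$. One of its sides in $H$ is a single vertex of degree three, and this vertex is also a side in $H'$.

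Otherwise we may assume, after exchanging the sides, that the non-empty set $Z=X\cap V(B)$ contains $k\leq 2$ ports. Move $Z$ to the other side. By Lemma \ref{l:brick} (3), more than $k$ edges leave the cut, while at most $k$ edges enter it. Hence $|\delta(X-Z)|\leq 2$. Now $X-Z$ is a set of vertices of $H$ which avoids the replaced vertex, and $H$ is tight. It follows that $X=Z$.

If $X$ contained a circuit, then $k=2$ by Lemma \ref{l:brick} (2), and Lemma \ref{l:brick} (3) would give $|\delta(X)|\geq 3+2$. So $X$ induces a forest, and $|X|+2\leq |\delta(X)|\leq 3$ shows that $|X|=1$.
\end{proof}

\section{Main results}\label{s:main}

The construction has two steps. Let $t\geq 1$ and let $F$ be a simple $2$-connected cubic graph with $8t$ vertices, and hence $12t$ edges.

\begin{definition}\label{d:skeleton}
Subdivide every edge of $F$ once. The $12t$ new vertices are called \textit{junctions}, and the $24t$ edges of the subdivided graph are called \textit{thick}.

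Partition the junctions into $3t$ sets of size four. For each of these sets add two adjacent vertices $h,h'$. Join $h$ to two junctions of the set and $h'$ to the other two. We call the edge $hh'$ a \textit{bar}, and the four edges from $h,h'$ to junctions its \textit{legs}. Bars and legs are \textit{thin}.

The resulting cubic graph $S$ is a \textit{skeleton of size $t$}.
\end{definition}

\begin{definition}\label{d:G}
The cubic graph $G(S)$ is obtained from a skeleton $S$ as follows. Delete the vertices of $F$ and all thick edges. For each thick edge $e$ add a chain $R_e$, and assign the two ends of $R_e$ to the two ends of $e$. Then add the following edges.\\
(i) To a vertex of $F$ there are assigned three pairs of ports. Join these six ports by three independent edges, one between each two of the pairs.\\
(ii) To a junction $s$ there are assigned two pairs of ports, say $\{a,a'\}$ and $\{b,b'\}$. Add the edges $ab$, $a's$ and $b's$.
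\end{definition}

The choices in this definition can be made arbitrarily. Every chain is an induced subgraph of $G(S)$, and
\[
|V(G(S))|=24t\cdot 40+12t+6t=978t .
\]

Let $f$ be an $A$-flow or a $\mathbb Z_2$-flow of $G(S)$. Define $f^*$ on $E(S)$ as follows. For a thin edge $e$ put $f^*(e)=f(e)$. For a thick edge $e$ let $f^*(e)$ be the sum of $f$ over a link of $R_e$.

\begin{lemma}\label{l:project}
The map $f^*$ is a flow of $S$.
\end{lemma}

\begin{proof}
At a vertex of $F$, each of the three edges added in (i) lies in two of the three links which meet there. So the three values of $f^*$ sum to zero.

At a junction $s$, the edge $ab$ lies in both links which meet there. So the values of $f^*$ on the two thick edges sum to $f(a's)+f(b's)$, which is the value on the leg at $s$.

At the ends of a bar, $f^*$ agrees with $f$.
\end{proof}

\begin{thm}\label{t:components}
Let $S$ be a skeleton of size $t$ and let $G=G(S)$. If $C$ is a cycle of $G$ such that $G/E(C)$ has a nowhere-zero $4$-flow, then $G-E(C)$ has at least $t+1$ components.
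\end{thm}

\begin{proof}
By Lemma \ref{l:lift}, $G$ has an $A$-flow $\varphi$ which vanishes only on edges of $C$. Apply Lemma \ref{l:project} to $\varphi$ and to the characteristic function of $C$. We obtain an $A$-flow $\varphi^*$ of $S$ and a cycle $D$ of $S$. A thin edge lies in $D$ if and only if it lies in $C$. A thick edge $e$ lies in $D$ if and only if $C$ has an odd number of edges in each link of $R_e$.

Let $\alpha$ be the number of junctions not in $V(D)$. Let $\beta$ be the number of bars whose four legs all lie in $D$.

\medskip\noindent
{\bf Claim 1.} \textit{$G-E(C)$ has at least $\alpha+\beta$ components which contain no junction.}

\smallskip
Let $s$ be a junction outside $V(D)$. Its leg is not in $C$, so $\varphi^*$ is non-zero on the leg. Since $\varphi^*$ is a flow, $\varphi^*(e)\neq 0$ for at least one thick edge $e$ at $s$. Thus $\varphi$ has a non-zero sum on every link of $R_e$.

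By Lemma \ref{l:brick} (1), each brick of $R_e$ is incident with an edge on which $\varphi$ vanishes. This edge lies in $C$, so $C$ contains a vertex of each brick of $R_e$. Moreover $e\notin E(D)$, so $C$ has an even number of edges in each link of $R_e$. By Lemma \ref{l:chain}, a component of $G-E(C)$ lies in $R_e$. Each thick edge is incident with only one junction, so in this way we obtain $\alpha$ components in different chains.

Next let $hh'$ be a bar whose four legs lie in $D$, and hence in $C$. Then $hh'\notin E(C)$, and $hh'$ forms a component of $G-E(C)$. This gives $\beta$ further components and proves Claim 1.

\medskip\noindent
{\bf Claim 2.} \textit{$\alpha+\beta\geq t$.}

\smallskip
No two junctions are adjacent in $S$. Therefore exactly $2(12t-\alpha)$ edges of $D$ are incident with junctions. Each of these edges is thick or is a leg.

Every thick edge is incident with one of the $8t$ vertices of $F$, and $D$ has at most two edges at each vertex. So $D$ has at most $16t$ thick edges.

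The four legs of a bar form an edge cut of $S$, so $D$ contains $0$, $2$ or $4$ of them. As there are $3t$ bars, $D$ contains at most $6t+2\beta$ legs. Thus
\[
2(12t-\alpha)\leq 16t+6t+2\beta ,
\]
which proves Claim 2.

\medskip
By the two claims, at least $t$ components of $G-E(C)$ contain no junction. At least one further component does contain a junction.
\end{proof}

\begin{thm}\label{t:snark}
For every skeleton $S$, the graph $G=G(S)$ is a snark.
\end{thm}

\begin{proof}
{\bf Colorings.} If $G$ were $3$-edge colorable, then the empty cycle would contradict Theorem \ref{t:components}, as $G$ is connected.

\medskip\noindent
{\bf Girth.} A brick is a subgraph of the Petersen graph, so its circuits have length at least five. The edges outside the bricks form a forest. A non-trivial component of this forest is either a single edge between two different bricks, or a tree consisting of a bar, its four legs and eight edges to eight different bricks.

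Hence a circuit which is not contained in a brick passes through at least two bricks. No two ports of a brick are adjacent, so each passage uses at least two edges of the brick. Such a circuit has length at least six.

\medskip\noindent
{\bf Connectivity.} Let $H$ be obtained from $G$ by contracting every brick to a vertex. Let $M$ be obtained from $H$ by deleting the ends of all bars and suppressing the junctions. Then $M$ is $4$-regular, and it can be described as follows. Each edge of $F$ is replaced by a path on ten vertices with all edges doubled. For each vertex of $F$, the ends of the three corresponding paths are joined by a triangle.

Thus $E(M)$ is partitioned into circuits of length two and triangles. Each of these circuits has an even number of edges in every edge cut. So an edge cut with at most three edges would be contained in one of them. However, deleting the edges of one of the circuits of length two leaves $M$ connected, because $F$ has no bridge. Deleting the edges of one of the triangles also leaves $M$ connected, because $F$ has no cut vertex. Hence $M$ is $4$-edge connected.

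Now let $\delta(X)$ be an edge cut of $H$ with at most three edges. Since $H$ contains a subdivision of $M$, all vertices of $M$ lie on one side, say outside $X$. Then $X$ consists of junctions and ends of bars. These vertices have degree three and induce a forest, so $|X|+2\leq 3$.

Therefore $H$ is tight. Restoring the bricks one at a time and applying Lemma \ref{l:tight}, we see that $G$ is tight. So $G$ is cyclically $4$-edge connected.
\end{proof}

Theorems \ref{t:components} and \ref{t:snark} give Theorem \ref{t:main} (1) for every choice of the skeleton. Taking for $F$ the graph of the cube, we obtain a counterexample with $978$ vertices.

\begin{cor}
Conjecture \ref{con:main} is false.
\end{cor}

\section{Corollaries for cycle double covers}\label{s:cdc}

We first show that the skeleton can be chosen so that $G(S)$ has a $5$-CDC. A $5$-CDC of a cubic graph can be regarded as a labeling of the edges by $2$-subsets of $\{1,\dots,5\}$, where the label of an edge records the two members containing it. The condition on the labeling is that the three labels at each vertex have the form $ab,ac,bc$ with $a,b,c$ distinct. Here $ab$ stands for $\{a,b\}$.

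\begin{lemma}\label{l:label}
Let $a,b,c,d\in\{1,\dots,5\}$ be distinct. Label the edges leaving a brick at the left ports with $ac,bc$, and those leaving at the right ports with $ad,bd$, each pair in either order. Then the edges of the brick can be labeled so that the condition holds at its eight vertices.
\end{lemma}

\begin{proof}
The permutation $(y_1y_2)(p_1p_4)(p_2p_3)$ is an automorphism of $B$ which fixes $x_1$ and $x_2$. Using it, and permuting $1,\dots,5$, we may assume that the edges leaving at $x_1,x_2,y_1,y_2$ have the labels $13,23,14,24$, respectively. The following table gives the required labeling.
\[
\begin{array}{c|c|c|c|c|c|c|c|c|c}
x_1p_1 & p_1y_1 & y_1p_2 & p_2x_2 & x_2p_3 & p_3y_2 & y_2p_4 & p_4x_1 & p_1p_3 & p_2p_4\\ \hline
15 & 13 & 34 & 35 & 25 & 23 & 34 & 35 & 35 & 45
\end{array}
\]
\end{proof}

\begin{prop}\label{p:cdc}
If a skeleton $S$ has a $5$-CDC, then so does $G(S)$.
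\end{prop}

\begin{proof}
Keep the labels of the thin edges. Let $w$ be a vertex of $F$ or a junction, and let $ab,ac,bc$ be the labels at $w$ in $S$. Choose $d\notin\{a,b,c\}$.

Suppose first that $w\in V(F)$. Each edge added at $w$ in Definition \ref{d:G} (i) joins two chains, and the labels of the two corresponding thick edges have one common element $i$. Give this edge the label $\{i,d\}$.

Suppose next that $w$ is a junction, with the notation chosen so that its leg has label $bc$. Give the label $ad$ to the edge added between the two chains in Definition \ref{d:G} (ii). Give the labels $bd$ and $cd$ to the edges from $w$ to the chains of the thick edges labeled $ab$ and $ac$, respectively. The condition then holds at $w$.

Now consider any thick edge $e$, with label $ab$, say. The links $L_0$ and $L_5$ of $R_e$ have received labels $ad_0,bd_0$ and $ad_5,bd_5$, for some $d_0,d_5\notin\{a,b\}$. In a triangle, any two vertices, equal or not, are joined by a walk of length five. So we can choose $d_1,\dots,d_4$ in the $3$-set $\{1,\dots,5\}-\{a,b\}$ such that $d_{i-1}\neq d_i$ for $1\leq i\leq 5$. Label the edges of $L_i$ with $ad_i,bd_i$ for $1\leq i\leq 4$, and apply Lemma \ref{l:label} to each brick of $R_e$.
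\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
A $3$-edge coloring of a cubic graph gives a $5$-CDC, by using the labels $12,13,23$ for the three colors. So by Theorems \ref{t:components} and \ref{t:snark} and Proposition \ref{p:cdc}, it suffices to find a $3$-edge colorable skeleton of size $t$.

Let $F$ be the prism over a circuit of length $4t$. It is bipartite, and we call its two vertex classes black and white. Take a $3$-edge coloring of $F$ with colors in $\mathbb Z_3$. When an edge of color $i$ is subdivided, give its half at the black end the color $i+1$ and its half at the white end the color $i+2$. Say that its junction has type $i$, and reserve the color $i$ for the leg at this junction.

There are $4t$ junctions of each type. Partition them into sets of size four so that, for each of the three pairs $\{i,j\}\subseteq\mathbb Z_3$, exactly $t$ sets consist of two junctions of type $i$ and two of type $j$. Join each end of the corresponding bar to one junction of each of the two types, and give the bar the third color. This is a $3$-edge coloring of the resulting skeleton.
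\end{proof}

Theorem \ref{t:main} restricts the shape of all $5$-CDCs of these snarks, however they are constructed.

\begin{cor}\label{c:members}
There are arbitrarily large snarks $G$ which have a $5$-CDC and in which, for every member $C$ of every $5$-CDC, the graph $G-E(C)$ has more than $|V(G)|/978$ components.
\end{cor}

\begin{proof}
Let $G$ be as in Theorem \ref{t:main}, and let $C$ be a member of a $5$-CDC of $G$. Index the other four members by the four elements of $A$. Assign to each edge the sum of the indices of those among these four members which contain it. This is an $A$-flow. An edge outside $C$ receives the sum of two distinct elements of $A$, which is non-zero. Hence $G/E(C)$ has a nowhere-zero $4$-flow, and Theorem \ref{t:main} (1) applies.
\end{proof}

In particular, no $5$-CDC of these snarks has a non-separating member, and none can be obtained by applying Theorem \ref{t:hzz} to them.

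\section{Remarks and open problems}\label{s:open}

Two further questions of \cite{HZZ} are not settled here. The first is \cite[Conjecture 1.2]{HZZ}, which states that every non-separating cycle of a $2$-edge connected cubic graph is a member of some CDC. It places no bound on the number of members, so Corollary \ref{c:members} does not contradict it.

The second is \cite[Problem 5.1]{HZZ}. It asks for a snark $G$ with a cycle $C$ such that $G-E(C)$ is a tree and $G/E(C)$ has no nowhere-zero $4$-flow. Our graphs do not provide one, because they have no cycle $C$ for which $G-E(C)$ is a tree. Indeed, such a cycle would meet every brick, since bricks contain circuits. By Lemma \ref{l:chain} it would then have an odd number of edges in every link of every chain. This contradicts Lemma \ref{l:project} at any vertex of $F$.

The proof of Lemma \ref{l:chain} depends on the links having only two edges, and two links of a chain form a cyclic $4$-edge cut. It is therefore natural to ask whether Conjecture \ref{con:main} can be repaired by raising the connectivity once more.

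\begin{problem}
Does every cyclically $5$-edge connected cubic graph $G$ have a non-separating cycle $C$ such that $G/E(C)$ has a nowhere-zero $4$-flow?
\end{problem}

The components found in the proof of Theorem \ref{t:components} are small, and some of them may be single edges. This suggests a second possible repair.

\begin{problem}
Does every snark $G$ have a cycle $C$ such that $G/E(C)$ has a nowhere-zero $4$-flow and at most one component of $G-E(C)$ has more than one edge?
\end{problem}

The linear growth in Theorem \ref{t:main} is best possible up to the constant factor. We have made no attempt to optimize the constant $978$.

\end{document}
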